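# A short proof that probabilistic and nonnegative weighted automata functors are proper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokolova and Woracek proved that the functor $\widehat F$ of generative probabilistic automata is proper. Their proof uses Minkowski functionals and Kakutani's fixed point theorem, and produces a zig-zag with three intermediate nodes. We give an elementary matrix proof, about a page long, that needs only one intermediate node. We also give a short proof of their theorem on the cubic functors over $\mathbb N$, $\mathbb Q_+$, $\mathbb R_+$ and $[0,1]$. No cited result is used in the proofs.

## 1. Definitions and results

### The setting

Fix a finite alphabet $A$. Write $|x|$ for the sum of the coordinates of a vector $x$. We consider two kinds of algebras, and write $Tn$ for the free algebra on $n$ generators.

- For $S\in\{\mathbb N,\mathbb Q_+,\mathbb R_+\}$, the algebras are the $S$-semimodules, and $Tn=S^n$.
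- For $S=[0,1]$, they are the positively convex algebras. Their operations are the finite combinations $\sum p_jx_j$ with $p_j\ge0$ and $\sum p_j\le1$. Here $Tn=\Delta^n=\{x\in\mathbb R_+^n:|x|\le1\}$.

The *cubic functor* is $F_SX=S\times X^A$, with $F_Sf=\mathrm{id}\times f^A$. The subfunctor $\widehat F$ of $F_{[0,1]}$, introduced by Silva and Sokolova [7], is defined as follows. The set $\widehat FX$ consists of the pairs $(r,(\varphi_a)_{a\in A})$ that admit finite representations

$$\varphi_a=\sum_j p_{a,j}x_{a,j},\qquad x_{a,j}\in X,\quad p_{a,j}\ge 0,\quad r+\sum_{a,j}p_{a,j}\le1 .$$

A *coalgebra* for one of these functors $F$ is a homomorphism $c=(c_{\rm o},(c_a)_{a\in A})\colon X\to FX$. A *morphism* of coalgebras is a homomorphism that preserves the output $c_{\rm o}$ and commutes with the transitions $c_a$. A coalgebra is *ffg* if its carrier is free and finitely generated. The *trace* of $x\in X$ is the function on words

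$$(\operatorname{tr}x)(a_1\cdots a_\ell)=c_{\rm o}(c_{a_\ell}(\cdots c_{a_1}(x)\cdots)).$$

Two elements are *behaviourally equivalent* if they have the same image under morphisms into some common coalgebra. A functor is *proper* (Milius [4], generalising Ésik and Maletti [2]) if any two behaviourally equivalent generators of ffg coalgebras are related by a zig-zag of morphisms between ffg coalgebras. "Related" means that one can pick an element in each node, with the given elements at the two ends, so that every arrow sends picked element to picked element.

Morphisms preserve traces, so behaviourally equivalent elements have equal traces. To prove properness it therefore suffices to relate elements with equal traces.

### Previous results

Béal, Lombardy and Sakarovitch [1] showed that equivalent automata over $\mathbb N$, $\mathbb Z$, the Boolean semiring or a skew field are related by a *span* $X\leftarrow Z\to Y$. Ésik and Maletti [2] did the same for Noetherian semirings. Sokolova and Woracek [8] proved two main theorems about elements of ffg coalgebras with equal traces.

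- For $F_{\mathbb N}$, $F_{\mathbb Q_+}$, $F_{\mathbb R_+}$ and $F_{[0,1]}$, they are related by an ffg span [8, Theorem 3.3].
- For $\widehat F$, they are related by an ffg zig-zag $X\to U_1\leftarrow Z\to U_2\leftarrow Y$ [8, Theorem 6.1].

The second theorem is the harder one. Różowski and Silva [6] rely on it in their completeness theorem for probabilistic regular expressions. I know of no earlier proof of it other than the one in [8].

### What is proved here

**Theorem 1.** *For any ffg $\widehat F$-coalgebras $X$ and $Y$ there are an ffg $\widehat F$-coalgebra $U$ and morphisms*

$$X\xrightarrow{\ f\ }U\xleftarrow{\ g\ }Y$$

*such that $f(x)=g(y)$ whenever $\operatorname{tr}x=\operatorname{tr}y$. In particular, $\widehat F$ is proper.*

**Theorem 2.** *Let $S\in\{\mathbb N,\mathbb Q_+,\mathbb R_+,[0,1]\}$. For any ffg $F_S$-coalgebras $X$ and $Y$ there are an ffg $F_S$-coalgebra $Z$ and morphisms*

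$$X\xleftarrow{\ f\ }Z\xrightarrow{\ g\ }Y$$

*such that every pair $(x,y)$ with $\operatorname{tr}x=\operatorname{tr}y$ equals $(f(z),g(z))$ for some $z\in Z$. In particular, $F_S$ is proper.*

Theorem 1 gives [8, Theorem 6.1] by taking $U_1=Z=U_2=U$, with identity maps in the middle. Theorem 2 gives [8, Theorem 3.3].

The new contributions are the proof of Theorem 1 and its conclusion that a single *cospan* suffices. The proof of Theorem 2 streamlines the arguments of [2, 8]. Section 6 shows that the two shapes cannot be exchanged, and Section 7 compares the proofs and credits the ingredients.

## 2. Matrix notation

Elements of $Tn$ are row vectors, $\mathbf 1$ is a column of ones, and inequalities are entrywise.

By freeness, a homomorphism $Tn\to Tk$ is a map $x\mapsto xH$, where $H$ is any $n\times k$ matrix with rows in $Tk$. Likewise, an $F_S$-coalgebra on $Tn$ is a map $x\mapsto(xo,(xM_a)_{a\in A})$, where $o$ is a column with entries in $S$ and each $M_a$ is an $n\times n$ matrix with rows in $Tn$. We denote this coalgebra by $(M,o)$. Put $M_{a_1\cdots a_\ell}=M_{a_1}\cdots M_{a_\ell}$, so that

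$$(\operatorname{tr}x)(w)=xM_wo .$$

The homomorphism $H$ is a morphism $(M,o)\to(N,t)$ exactly when

$$o=Ht\qquad\text{and}\qquad M_aH=HN_a\quad(a\in A).\tag{1}$$

For any real matrices, (1) implies $M_wo=HN_wt$ for every word $w$.

The set $\widehat F\Delta^n$ consists of the nonnegative $(r,(\varphi_a))$ with $r+\sum_a|\varphi_a|\le1$. Indeed, any representation as in the definition has $|\varphi_a|\le\sum_jp_{a,j}$, and expanding $\varphi_a$ in unit vectors gives equality. Hence the $\widehat F$-coalgebras on $\Delta^n$ are exactly the nonnegative pairs $(M,o)$ with

$$o+\sum_{a\in A}M_a\mathbf 1\le\mathbf 1.\tag{2}$$

Their morphisms are the nonnegative matrices $H$ that satisfy (1) and $H\mathbf 1\le\mathbf 1$.

## 3. A finiteness lemma

**Lemma 3.** *Let $V$ be a linear subspace of $\mathbb R^d$ and let $S\in\{\mathbb R_+,\mathbb Q_+,\mathbb N\}$. Then the $S$-semimodule $C=V\cap S^d$ is generated by finitely many nonzero vectors.*

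*Proof.* Let $S$ be $\mathbb R_+$ or $\mathbb Q_+$. For each nonempty subset of $\{1,\dots,d\}$ that is the support of a vector in $C$, choose one such vector. Given $0\ne z\in C$, let $g$ be the chosen vector with the same support, and put $\lambda=\min\{z_i/g_i:g_i>0\}\in S$. Then $z-\lambda g$ lies in $C$ and has smaller support. By induction on the size of the support, the chosen vectors generate $C$.

Now let $S=\mathbb N$. Take generators $g_1,\dots,g_k$ of $V\cap\mathbb Q_+^d$, scaled to be integral. Write $z\in C$ as $\sum\lambda_jg_j$ with $\lambda_j\ge0$. Then $z-\sum\lfloor\lambda_j\rfloor g_j$ lies in $C$ and is at most $\sum g_j$. So $C$ is generated by its finitely many nonzero vectors that are at most $\sum g_j$, which include the $g_j$. ∎

Theorem 1 uses only the case $S=\mathbb R_+$.

## 4. Proof of Theorem 1

Put $X$ and $Y$ side by side, using block diagonal transition matrices and stacked output columns. This gives a coalgebra $(M,o)$ on some $\Delta^n$ satisfying (2), and the two inclusions are morphisms. It therefore suffices to find a morphism from $(M,o)$ to an ffg coalgebra that identifies any two elements with equal traces. If $o=0$, the zero endomorphism does this, so assume $o\neq0$.

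**Step 1: identify equal traces, ignoring row sums.** Let $V\subseteq\mathbb R^n$ be the linear span of the columns $M_wo$ for $w\in A^*$, and let $C=V\cap\mathbb R_+^n$. By Lemma 3, there is an $n\times k$ matrix $H$ whose columns are nonzero and generate $C$.

We have $o\in C$ and $M_aC\subseteq C$. So $o$ and the columns of $M_aH$ are nonnegative combinations of the columns of $H$. That is, there are a nonnegative column $t$ and nonnegative matrices $N_a$ with

$$o=Ht,\qquad M_aH=HN_a .$$

If $\operatorname{tr}x=\operatorname{tr}y$, then $x-y$ annihilates $V$, and hence $xH=yH$.

**Step 2: sum over all words.** Let $u_\ell=\sum M_wo$ and $v_\ell=\sum N_wt$, where both sums run over the words of length less than $\ell$. Since $u_0=0$ and $u_{\ell+1}=o+\sum_aM_au_\ell$, induction with (2) gives $u_\ell\le\mathbf 1$. Thus $Hv_\ell=u_\ell\le\mathbf 1$.

Every column of $H$ has a positive entry, so the nondecreasing sequence $(v_\ell)$ is bounded. It obeys $v_{\ell+1}=t+\sum_aN_av_\ell$, so its limit $v\ge0$ satisfies

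$$Hv\le\mathbf 1,\qquad v=t+\sum_{a\in A}N_av.\tag{3}$$

**Step 3: rescale.** Let $D=\operatorname{diag}(v)$. By (3), row $j$ of the nonnegative block matrix $\big(t\mid (N_aD)_{a\in A}\big)$ has sum $v_j$. If $v_j>0$, divide this row by $v_j$. If $v_j=0$, the row is zero, and we leave it unchanged. The resulting block matrix $\big(t'\mid(N'_a)_{a\in A}\big)$ satisfies

$$Dt'=t,\qquad DN'_a=N_aD .$$

Its row sums are $0$ or $1$, so $(N',t')$ is an $\widehat F$-coalgebra on $\Delta^k$. The nonnegative matrix $G=HD$ satisfies

$$G\mathbf 1=Hv\le\mathbf 1,\qquad Gt'=Ht=o,\qquad GN'_a=HN_aD=M_aG .$$

Thus $G$ is a morphism $(M,o)\to(N',t')$. By Step 1, $xG=yG$ whenever $\operatorname{tr}x=\operatorname{tr}y$. ∎

## 5. Proof of Theorem 2

Let $X$ be $(M,o)$ on $Tn$, and let $Y$ be $(N,t)$ on $Tm$. The pairs with equal traces form the set $R=V\cap(Tn\times Tm)$, where $V$ is the linear subspace

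$$V=\{(x,y)\in\mathbb R^{n+m}: xM_wo=yN_wt\text{ for all }w\in A^*\}.$$

**The algebra $R$ is finitely generated.** For the three semirings this is Lemma 3. For $S=[0,1]$, apply Lemma 3 to the cone

$$\{(x,y,r,s)\in\mathbb R_+^{n+m+2}:(x,y)\in V,\ |x|+r=|y|+s\}.$$

Call the common value $|x|+r=|y|+s$ the *height*. It is linear, and positive on nonzero vectors of the cone. Scale the generators to height $1$, so that their $(x,y)$-parts lie in $R$. Any $(x,y)\in R$ extends to the vector $(x,y,1-|x|,1-|y|)$ of height $1$. This vector is a nonnegative combination of the generators, and comparing heights shows that the coefficients sum to $1$. So the $(x,y)$-parts of the generators generate $R$.

**The span.** Write $k$ generators of $R$ as the rows of a block matrix $(P\mid Q)$, so that

$$R=\{(zP,zQ):z\in Tk\}.$$

The set $R$ is closed under $(x,y)\mapsto(xM_a,yN_a)$, so the rows of $(PM_a\mid QN_a)$ lie in $R$. Hence there are matrices $K_a$ with rows in $Tk$ such that

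$$K_aP=PM_a,\qquad K_aQ=QN_a .$$

Taking the empty word in the definition of $V$ gives $Po=Qt$. This column, which we call $q$, has entries in $S$. By (1), $P$ and $Q$ are morphisms from the ffg coalgebra $Z=(K,q)$ to $X$ and $Y$. Every pair in $R$ has the form $(zP,zQ)$, as required. ∎

## 6. The two shapes cannot be exchanged

This section is not needed for the proofs above.

**Proposition 4.** *Suppose $A$ contains distinct letters $a,b$. For $\widehat F$, elements with equal traces need not be related by an ffg span. For $F_{[0,1]}$, they need not be related by an ffg cospan.*

*Proof.* For $\widehat F$, take two coalgebras on $\Delta^1$ with output $0$. The first has $M_a=1$, the second has $N_b=1$, and all other transitions are $0$. Both generators have trace $0$.

Suppose $P,Q$ are morphisms from an ffg coalgebra $(K,q)$ to these two, with $zP=zQ=1$. Then $|zK_a|\ge zK_aP=zPM_a=1$, and likewise $|zK_b|\ge1$. But (2) gives $|zK_a|+|zK_b|\le|z|\le1$, a contradiction.

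For $F_{[0,1]}$, take five generators $e$ and $e_{ij}$ with $i,j\in\{0,1\}$. Give $e$ output $1$ and give $e_{ij}$ output $i$. Set $e_{ij}M_a=je$, and let all other transitions be $0$. The trace of $e_{ij}$ is $i$ at the empty word $\varepsilon$, is $j$ at $a$, and is $0$ elsewhere. So $x=\frac12(e_{00}+e_{11})$ and $y=\frac12(e_{01}+e_{10})$ have equal traces.

Let $f,g$ be morphisms from this coalgebra to an ffg coalgebra $U$. All trace values lie in $[0,1]$. Hence $f(e_{11})$ gives positive weight to some generator of $U$ whose trace is $1$ at both $\varepsilon$ and $a$. Each of $g(e_{01})$ and $g(e_{10})$ has trace $0$ at one of these words, and so gives that generator weight $0$. Therefore $f(x)\ne g(y)$. ∎

## 7. Comparison and credit

The proof for $\widehat F$ in [8] starts from a span. Its projections can leave the given simplices, so the simplices are enlarged to polytopes, which need not be free. These polytopes are then embedded in free coalgebras. That step takes a description of $\widehat F$ by Minkowski functionals [8, Section 4] and an extension theorem proved with Kakutani's theorem [8, Theorem 5.1]. A further induction removes the nondegeneracy hypothesis of the extension theorem [8, Lemma 6.5 and Corollary 6.6].

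Our proof works with a cone of columns, which yields a morphism *out of* the given coalgebra. Its target is given by finite matrices from the start, and only the row sums need repair. One diagonal rescaling does this, so none of the steps just listed is needed.

For the cubic functors, the matrix formulation removes the categorical extension lemma of [8] and the passage through Noetherian rings. Lemma 3 and two slack variables replace the four reduction lemmas, together with the theorems of Hilbert and Minkowski quoted for them.

The individual ingredients are classical:

- Lemma 3 consists of special cases of finiteness theorems of Minkowski and of Gordan and Hilbert. The rounding argument is the usual proof of Gordan's lemma.
- Building an automaton on the generators of an invariant semimodule is the method of [1] and [2, Theorem 4.2]. Step 1 is its transpose. Invariant polyhedral cones appear in probabilistic realisation theory as early as Heller [3].
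- Intersecting an invariant subspace with the positive orthant, or with a product of simplices, is the approach of [8].
- The rescaling in Step 3 is weight pushing; see Mohri [5], and [9] for a recent treatment.

What is new is the observation that the transposed construction, followed by weight pushing, proves that $\widehat F$ is proper, and does so with a single intermediate node.
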